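\documentclass[12pt]{article}

\usepackage{amsmath,amssymb}

\newtheorem{prop}{Proposition}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{lemm}{Lemma}[section]
\newtheorem{theo}{Theorem}[section]

\newcommand{\bbox}{\nolinebreak\hfill$\blacksquare$\medbreak\par}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cJ}{{\cal J}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cT}{{\cal T}}
\newcommand{\cZ}{{\cal Z}}
\newcommand{\cA}{{\cal A}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\Lie}{{\cal L}}
\newcommand{\Div}{\operatorname{Div}}
\newcommand{\tr}{\operatorname{tr}}

\title{The absence of a local second law for the Einstein equations of gravitation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{center}
{\bf Abstract}
\end{center}
We study the problem of finding a local entropy for the gravitational field, that is, a density built from the metric and finitely many of its derivatives which increases under the Einstein evolution. We show that there is none. In every dimension $n\geq 4$ and for every cosmological constant, if a local current has a nonnegative divergence on all vacuum solutions, then this divergence does not depend on the metric. Hence a covariant entropy which never decreases is conserved. The entropy may involve derivatives of any order, may depend on an observer or on a spacelike hypersurface, and may be singular in codimension two, for instance on algebraically special curvatures. Singularities of codimension one cannot be allowed.

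\section{Introduction}
In a relativistic theory the second law of thermodynamics is expressed by an {\em entropy current}. This is a vector field $j$, whose value at a point is computed from the fields near this point, such that
\begin{equation}\label{0.law}
\nabla_aj^a\geq 0
\end{equation}
on all solutions of the field equations. The flux of $j$ through a spacelike hypersurface is the entropy, and the left hand side of (\ref{0.law}) is the {\em entropy production}. We are interested here in the case where the field is the metric itself and the equations are
\begin{equation}\label{0.E}
G_{ab}+\Lambda g_{ab}=0,
\end{equation}
where $G$ is the Einstein tensor and $\Lambda$ is a constant.\\

\noindent The search for an entropy of the gravitational field away from horizons goes back to the Weyl curvature hypothesis of R. Penrose \cite{Penrose}. The first candidates were the square of the Weyl tensor and its quotient by the square of the Ricci tensor. They fail on particular solutions, see \cite{Bonnor} and the discussion in \cite{CET}. N. Pelavas and K. Lake \cite{PelavasLake} used self-similar space-times to exclude the dimensionless quotients of curvature invariants. They left open the invariants which have a dimension, in particular those of higher order, and the quantities which depend on an observer. G. Ellis \cite{Ellis} singled out the definition of a gravitational entropy as a missing piece of cosmology, and discussed integrals of the Weyl curvature on spacelike hypersurfaces. Later proposals, notably that of T. Clifton, G. Ellis and R. Tavakol \cite{CET} (see also \cite{BelgiornoCatino}, \cite{SNS}), do increase on interesting classes of solutions. The question remained whether some local expression, possibly of high order, increases on {\em all} of them.\\

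\noindent This paper gives a negative answer. Our main result (Theorem \ref{main}) does not assume any covariance:
\begin{quote}
{\em Let $n\geq 4$ and $\Lambda\in\R$. If a current depends smoothly on the point, on the metric and on finitely many of its derivatives, and if its divergence is nonnegative on all local solutions of (\ref{0.E}), then this divergence does not depend on the metric.}
\end{quote}
It follows (Theorem \ref{cov}) that the entropy production vanishes identically for three kinds of entropies: covariant currents, covariant currents which also depend on an arbitrary field of observers, and integrals on spacelike hypersurfaces of local functions of the Cauchy data. If a covariant current of the metric is only required to obey (\ref{0.law}) in the presence of matter, the matter being restricted by an open condition such as a strict energy condition, the conclusion is the same (Theorem \ref{matter}).\\

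\noindent Smoothness everywhere would be an unrealistic hypothesis, because the proposed entropies involve square roots of the Bel--Robinson tensor or principal frames of the Weyl tensor. We therefore allow the current to be undefined on any closed set of jets whose Hausdorff measure of codimension one is zero. This includes the set of algebraically special Weyl tensors. A current which is singular on a hypersurface of the jet space can have a positive production (Example 4 in Section 6).\\

\noindent The closest earlier results concern the case of equality in (\ref{0.law}). For $n=4$ and $\Lambda=0$, I. Anderson and C. Torre \cite{TorreAnderson}, \cite{AndersonTorre} classified the generalized symmetries of (\ref{0.E}) and found that they give no nontrivial conservation law. C. Torre \cite{Torre} deduced that a closed vacuum universe has no observable which is the integral of a local function of the Cauchy data. These theorems do not apply to an inequality, since a current whose divergence is not zero does not produce a symmetry. We do not use them, although we share with them the strategy of lowering the differential order step by step. An obstruction to a different local law, on the horizons of the Einstein--Gauss--Bonnet theory, was found recently in \cite{SuryaatmadjaMann}.\\

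\noindent The proof combines two points of view. The first one is geometric optics (Section 3). The amplitude of a short gravitational wave is transported along null geodesics \cite{Isaacson}. We observe that a local quantity of nonzero degree in the wave vector cannot be monotone along the null geodesics of all solutions, unless it vanishes. The second one is variational (Section 4). A density which is a divergence for all metrics is affine in the directions of plane waves \cite{BCO}. This is false for a density which is a divergence only on solutions. We show however that its second derivative in the direction of a plane wave is the derivative of a local quantity along the rays of this wave. Positivity of the density then makes this quantity monotone, hence zero, and the order of the density drops.\\

\noindent The tools are borrowed from known theories. Multipliers and their linearizations come from the formal calculus of variations \cite{Olver}, \cite{Vinogradov}. Formal symbols with coefficients on a jet space are used in the symmetry approach to integrability \cite{MSS}. The decoupling of a system and the transport of polarizations are standard in microlocal analysis \cite{Taylor}, \cite{Dencker}.\\

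\noindent Our results say nothing against the Weyl curvature hypothesis as a condition on initial singularities. Nor do they concern nonlocal entropies, or monotonicity within a restricted class of solutions or of observers. They show that a gravitational entropy has to be of one of these kinds, or else more singular than we allow. We return to this in Section 6.

\subsection{Notations}
Throughout the paper $n\geq 4$, metrics have signature $(-,+,\cdots,+)$, and ${\cal X}$ is an open subset of $\R^n$ with coordinates $x^0,\cdots,x^{n-1}$. We write $S^k$ for the $k$-th symmetric power of $(\R^n)^*$ and $\xi\odot v:=\xi\otimes v+v\otimes\xi$. Given a metric $g$, a covector $\xi$ and $e\in S^2$ we set
\[
X:=\xi^\sharp,\qquad p:=g^{ab}\xi_a\xi_b,\qquad \overline e:=e-\tfrac12(\tr e)g .
\]
The symbol $|\cdot|^2$ denotes the quadratic form induced by $g$ on tensors, which is indefinite.\\

\noindent We denote by $\cJ^k$ the manifold of $k$-jets of metrics on ${\cal X}$, by $D_a$ the total derivatives, and we set $\Div J:=D_aJ^a$. If $B$ is a differential expression in $g$, then $B'$ is its linearization. It is a total differential operator, and its adjoint with respect to $dx$ is $B'^*$. The Euler--Lagrange operator $\delta/\delta g$ annihilates all divergences. We set
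\[
E^{ab}:=\sqrt{|g|}\,(G^{ab}+\Lambda g^{ab}),\qquad L:=E',\qquad Kv:=\Lie_{v^\sharp}g .
\]
Since $E$ is an Euler--Lagrange expression, $L^*=L$. By the Bianchi identity $(\Lie_Yg)\cdot E$ is a divergence for every local vector field $Y$, and on solutions $LK=0$ and $K^*L=0$. With the convention $D_a\mapsto i\xi_a$, the principal symbol of $L$ is the symmetric bilinear form $\ell$ on $S^2$ given by
\begin{equation}\label{0.symbol}
\ell(e,e)=\sqrt{|g|}\left(\tfrac12\,p\left(|e|^2-\tfrac12(\tr e)^2\right)-|\overline e(X,\cdot)|^2\right).
\end{equation}
Note that $\ell(\xi\odot v,\cdot)=0$ for all $g$, $\xi$ and $v$.

\section{Basic facts about jets of Einstein metrics}
\subsection{Jets and plane waves}
Let $\cE^k\subset\cJ^k$ be the set of $k$-jets of local solutions of (\ref{0.E}). Thus $\cE^0=\cJ^0$ and $\cE^1=\cJ^1$. For $s\geq 1$ and a constant metric $g$, let $\fg_s\subset S^s\otimes S^2$ be the space of homogeneous polynomials of degree $s$ whose linearized Ricci tensor at $g$ vanishes. We use the following known form of the involutivity of the Einstein equations, which holds in any signature. See J. Gasqui \cite{Gasqui}, or Theorem 1 of B. Kruglikov \cite{Kruglikov} together with the Cartan--K\"ahler theorem.

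\begin{theo}\label{jets}
The set $\cE^k$ is the zero set of the functions $D_IE$, $|I|\leq k-2$. It is a submanifold of $\cJ^k$, and $\cE^k\longrightarrow\cE^{k-1}$ is an affine bundle modelled on $\fg_k$.
\end{theo}
For $|I|=s-2$ the functions $D_IE$ are affine in the derivatives of order $s$, and the common kernel of their linear parts is $\fg_s$. So the differentials of the $D_IE$ span the conormal bundle of $\cE^k$. By Hadamard's lemma {\em a smooth function which vanishes on $\cE^k$ is locally of the form $\cA E$, where $\cA$ is a total differential operator}.\\

\noindent A {\bf local function} is a smooth function on an open subset of some $\cE^k$. We identify it with its pull-backs to the $\cE^{k'}$, $k'\geq k$. We say that it has {\bf order} at most $s$ if its differential vanishes on the fibers of $\cE^k\longrightarrow\cE^s$. It is then locally a function on $\cE^s$.

Over a small open subset of $\cE^0$ we choose coordinates $(x,g,u_1,\cdots,u_k)$ on $\cE^k$, where $u_s$ is an affine coordinate on the fibers of $\cE^s\longrightarrow\cE^{s-1}$ and ranges over a whole vector space. We identify this space with $\fg_s$ by a linear map which depends only on $g$. For $w\in\fg_s$ we denote by $\partial_w$ the derivative with respect to $u_s$ in the direction $w$.

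\begin{defi}
An element $\eta^s\otimes e$ of $S^s\otimes S^2$ is a {\bf gauge wave} if $e=\eta\odot v$ for some covector $v$. It is a {\bf transverse wave} if $\eta$ is null, $e(\eta^\sharp,\cdot)=0$ and $\tr e=0$. Both kinds are called {\bf plane waves}.
\end{defi}
By (\ref{0.symbol}) plane waves belong to $\fg_s$.

\begin{lemm}\label{span}
Let $s\geq 1$ and let $X_0$ be a nonzero real or complex vector. Then $\fg_s$ is spanned by the plane waves $\eta^s\otimes e$ such that $\eta(X_0)\neq 0$. For $s=1$ gauge waves are enough.
\end{lemm}
{\em Proof} --- The condition $\eta(X_0)\neq 0$ defines a dense subset both of $(\R^n)^*$ and of the null cone, so it does not change the span and we can forget it. Gauge waves span the space of tensors $\partial_av_b+\partial_bv_a$, where $v$ is a homogeneous polynomial of degree $s+1$. For $s=1$ this space is all of $S^1\otimes S^2$.

For $s\geq 2$ it is the kernel of the map which associates to $w$ the derivative of order $s-2$ of its linearized Riemann tensor. This map takes values in the tensors of Young symmetry $(s,2)$. If $w\in\fg_s$ the linearized Ricci tensor vanishes, and the Bianchi identities imply that the linearized Riemann tensor is divergence free and solves the wave equation. Hence the image of $w$ is totally trace free. By Weyl's theorem \cite[Chapter V]{Weyl} the trace free tensors of a given Young symmetry form an irreducible representation of the full orthogonal group $O(g)$. The images of the transverse waves span an invariant subspace, which is not zero because $n\geq 4$. So they span the image of $\fg_s$. \bbox

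\subsection{Monotone currents}
\begin{defi}
A subset of a manifold of dimension $m$ is {\bf thin} if it is closed and its $(m-1)$-dimensional Hausdorff measure is zero.
\end{defi}
For instance a closed analytic subset of codimension at least two is thin. The inverse image of a thin set by a submersion is thin. Positivity will be used only through the following observation.

\begin{lemm}\label{lines}
Let ${\cal Y}$ be a manifold, let $\cZ\subset{\cal Y}\times\R$ be thin and let $f(y,t)$ be smooth and nonnegative outside $\cZ$.
\begin{enumerate}
\item[(i)] If $\partial_t^2f=0$ identically, then $\partial_tf=0$.
\item[(ii)] If $\partial_t^4f=0$ identically, then $\partial_t^2f\geq 0$.
\end{enumerate}
\end{lemm}
{\em Proof} --- The projection of $\cZ$ on ${\cal Y}$ has measure zero, so the union of the lines $\{y\}\times\R$ which miss $\cZ$ is dense. On such a line $f$ is a nonnegative polynomial, of degree at most 1 in case (i) and at most 3 in case (ii). It is thus constant in the first case and a convex polynomial of degree at most 2 in the second. We conclude by continuity. \bbox

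\begin{defi}\label{current}
Let ${\cal O}$ be an open subset of $\cE^0$, let $\cE^k_{\cal O}$ be its inverse image in $\cE^k$ and let $\cZ$ be a thin subset of $\cE^k_{\cal O}$. A {\bf current} is a smooth map $J:\cE^k_{\cal O}\setminus\cZ\longrightarrow\R^n$. Its {\bf production} is the local function $F:=\Div J$. The current is {\bf monotone} if $F\geq 0$.
\end{defi}
Each of the three notions of entropy mentioned in the Introduction gives such a current. In these examples an entropy may depend on the orientation and on the time orientation, and we always assume that its singular set is thin in the charts which we describe.\\

\noindent {\bf Example 1} --- {\em Covariant currents} --- Let $j$ be a vector field which depends on a finite jet of $g$ and commutes with local diffeomorphisms. We take for ${\cal O}$ the set of metrics for which $\partial_0$ is timelike, we declare that it points to the future, and we set $J:=\sqrt{|g|}\,j$. Then (\ref{0.law}) means that $J$ is monotone.

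If $n=4$ the Weyl tensors form a complex vector space of dimension 5, and the algebraically special ones are the zeros of a single complex polynomial. They have real codimension two. So $j$ may be any smooth expression in the principal directions of the Weyl tensor, the curvature and their derivatives, defined only in Petrov type I.\\

\noindent {\bf Example 2} --- {\em Observers} --- Let $j$ depend covariantly on finite jets of $g$ and of a future unit timelike vector field $u$, and assume that (\ref{0.law}) holds for all solutions $g$ and all $u$. Locally there are coordinates in which $u=\partial_0/\sqrt{-g_{00}}$. In these coordinates $J:=\sqrt{|g|}\,j$ is a monotone current on the same set ${\cal O}$ as before. It may contain arbitrary powers of the Bel--Robinson density of $u$, which vanishes only with the Weyl tensor.\\

\noindent {\bf Example 3} --- {\em Integrals on hypersurfaces} --- Let $\varrho$ be a scalar which depends covariantly on finite jets of $g$ and of a spacelike hypersurface $\Sigma$. For instance $\varrho$ may be a function of the induced metric $\gamma$, of the second fundamental form and of their derivatives. Set $S(\Sigma):=\int_\Sigma\varrho\,d\mu_\gamma$. If we move $\Sigma$ with a compactly supported normal speed $\nu$, then
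\[
\delta S=\int_\Sigma\nu\,{\cal P}\,d\mu_\gamma ,
\]
where ${\cal P}$ is another scalar of the same kind. The second law requires that $\delta S\geq 0$ whenever $\nu\geq0$, i.e.\,that ${\cal P}\geq 0$.

Take for ${\cal O}$ the set of metrics for which $dx^0$ is timelike. Apply the first variation formula to the hypersurfaces $x^0=\hbox{constant}$, with the variation field $\partial_0$. The normal speed is the lapse, so we get
\[
D_0\left(\varrho\sqrt{\det\gamma}\right)={\cal P}\sqrt{|g|}+\sum_{i\geq 1}D_iB^i ,
\]
where the boundary terms $B^i$ are local functions of $g$. Hence $J:=(\varrho\sqrt{\det\gamma},-B^i)$ is a monotone current, with production ${\cal P}\sqrt{|g|}$.

\section{The point of view of geometric optics}
\subsection{Transport along null geodesics}
Let $\cC^k$ be the set of pairs $(z,\xi)$, where $z\in\cE^k$, $\xi\neq 0$ and $p=0$. We call it the {\bf cone}. The order of a function on the cone refers to the variable $z$, and its degree of homogeneity refers to $\xi$. The operator
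\[
H:={\partial p\over\partial\xi_a}D_a-(D_ap){\partial\over\partial\xi_a}
=2X^aD_a+(\partial_ag_{bc})X^bX^c{\partial\over\partial\xi_a}
\]
annihilates $p$, so it acts on functions on the cone. It is the derivative along null geodesics. In particular, for a local vector field $Y$ and a local function $\lambda$,
\begin{equation}\label{HY}
H(Y^a\xi_a)=(\Lie_Yg)(X,X),\qquad H^2\lambda=4(\nabla^2\lambda)(X,X).
\end{equation}

\begin{lemm}\label{transport}
Let $q$ and $M$ be smooth functions on an open subset of the cone, with values in square matrices, where $M$ has order at most 1. Set $f:=Hq+i[M,q]$.
\begin{enumerate}
\item[(i)] If $q$ has order at most $s\geq 1$, then for every plane wave $\eta^{s+1}\otimes e$
\begin{equation}\label{top}
\partial_{\eta^{s+1}\otimes e}f=2\eta(X)\,\partial_{\eta^s\otimes e}q .
\end{equation}
\item[(ii)] If $f$ has order at most $s\geq 1$, then $q$ has order at most $s-1$. If moreover $s\geq 2$ or $M=0$, then $f$ is locally affine in $u_s$.
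\item[(iii)] If $q$ has order 0 and is homogeneous of degree $m$, then for every covector $\eta$
\begin{equation}\label{euler}
\partial_{\xi\otimes(\eta\otimes\eta)}Hq=m\,\eta(X)^2q .
\end{equation}
\item[(iv)] If $q$ is homogeneous of degree $m\neq 0$ and $Hq$ has order 0, then $q=0$.
\end{enumerate}
\end{lemm}
{\em Proof} --- If $q$ has order at most $s\geq 1$, the derivatives of order $s+1$ of $g$ enter $f$ only through $2X^aD_aq$. They do so in an affine way, after contraction with $X$. This gives (i).

Suppose that $f$ has order at most $s$ and that $q$ has order at most $r\geq s$. Then (\ref{top}) and Lemma \ref{span} show that $\partial_wq=0$ for all $w\in\fg_r$, so $q$ has order at most $r-1$. By induction $q$ has order at most $s-1$, and the rest of (ii) follows from the expression of $H$.

If $q$ has order 0, then $Hq$ is affine in $t_{abc}:=\partial_ag_{bc}$. Its linear part is the derivative of $q$ along the vector
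\[
\delta g=2t(X,\cdot,\cdot),\qquad\delta\xi=t(\cdot,X,X).
\]
For $t=\xi\otimes\eta\otimes\eta$ we have $\delta g=0$, because $\xi(X)=0$, and $\delta\xi=\eta(X)^2\xi$. So (iii) is Euler's identity. Lastly (iv) follows from (ii) with $M=0$ and from (iii). \bbox

\begin{lemm}\label{linear}
Let $Q$ be a local function with values in $S^2$. Assume that $Q(X,X)=Hq$ near a point $(z,\xi_0)$ of the cone, where $q$ is real and homogeneous of degree 1. Then there are a local vector field $Y$ and a local function $\lambda$ such that $Q=\Lie_Yg+\lambda g$ near $z$.
\end{lemm}
{\em Proof} --- We work in a coordinate box around $z$. Suppose first that $q$ has order at most $s\geq 1$. By (\ref{top}), for every plane wave,
\[
2\eta(X)\,\partial_{\eta^s\otimes e}q=(\partial_{\eta^{s+1}\otimes e}Q)(X,X),
\]
and the right hand side is a quadratic polynomial in $\xi$. Fix the jet and fix $w\in\fg_s$. Given a nonzero complex null vector $X_0$, Lemma \ref{span} writes $w$ as a combination of plane waves with $\eta(X_0)\neq 0$. So $\partial_wq$ coincides, on an open piece of the real null cone, with a rational function of $\xi$ which is homogeneous of degree 1 and regular at $X_0^\flat$. This piece is Zariski dense in the complex null cone, which is irreducible. Hence all these rational functions agree. They define a regular section of ${\cal O}(1)$ on a smooth projective quadric, and such a section is a linear form.

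Thus $\partial_wq$ is linear in $\xi$ for all $w\in\fg_s$. Integrating in $u_s$ we get $q=Y^a\xi_a+\widetilde q$, where $\widetilde q$ has order at most $s-1$. The coefficients $Y^a$ are smooth, because they are determined by the values on a basis of null covectors depending smoothly on $g$. By (\ref{HY}) the pair $(Q-\Lie_Yg,\widetilde q)$ satisfies the same hypothesis as $(Q,q)$.

By induction we can assume that $q$ has order 0. Then (\ref{euler}) shows that $\eta(X)^2q$ is a cubic polynomial in $\xi$ for every $\eta$. The same argument shows that $q$ is linear in $\xi$, and after a last subtraction $q=0$. Now the quadratic form $Q$ vanishes on an open piece of the null cone, so it is a multiple of $g$. \bbox

\subsection{The operator which governs transverse waves}
\subsubsection{Formal symbols}
Fix an open conic subset of $\cE^k\times((\R^n)^*\setminus\{0\})$. A {\bf symbol} of degree $m$ is a formal sum $B=B_m+B_{m-1}+\cdots$. Each $B_j$ is a matrix of smooth functions of finite order on the inverse image of this set, homogeneous of degree $j$ in $\xi$. The product and the adjoint are defined by
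\[
BC:=\sum_\alpha{1\over\alpha!}\,\partial_\xi^\alpha B\cdot(-iD)^\alpha C,\qquad
B^*:=\sum_\alpha{1\over\alpha!}\,\partial_\xi^\alpha(-iD)^\alpha B^\dagger ,
\]
where $\dagger$ is the conjugate transpose. Since the $D_a$ commute with each other and with the $\partial/\partial\xi_a$, the algebraic rules of the pseudodifferential calculus \cite[Section 18.1]{Hormander} hold. The product is associative, $(BC)^*=C^*B^*$, and a symbol whose leading term is invertible has an inverse. A total differential operator, restricted to solutions, defines a symbol, compatibly with products and adjoints. No convergence is involved.

\subsubsection{Decoupling}
Let $(x_0,g_0,\xi_0)\in\cC^0$ and let $\tau$ be a constant vector which is timelike for $g_0$. For $(g,\xi)$ close to $(g_0,\xi_0)$, with $\xi$ not necessarily null, we set
\[
\cT_\xi:=\{e\in S^2\,/\,e(\tau,\cdot)=e(X,\cdot)=0,\ \tr e=0\}.
\]
This is a Euclidean space of dimension $d:=n(n-3)/2$. If $\xi$ is null, every transverse wave $\xi^s\otimes e$ is the sum of a gauge wave and of a transverse wave with $e\in\cT_\xi$. We choose a real frame $U_2=(e_1,\cdots,e_d)$ of $\cT_\xi$, smooth in $(g,\xi)$, homogeneous of degree 0, and normalized by $\tfrac12\sqrt{|g|}\,\langle e_\alpha,e_\beta\rangle=\delta_{\alpha\beta}$.

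\begin{prop}\label{decouple}
Over a conic neighborhood of $(x_0,g_0,\xi_0)$ there are symbols $V$, $\widetilde V$ of degree 0 and a $d\times d$ symbol $P$ of degree 2 such that
\[
LV=\widetilde VP,\qquad V^*\widetilde V=I,\qquad P^*=P .
\]
The leading term of $V$ is $U_2$, and $P=pI+P_1+\cdots$, where $P_1$ has order at most 1.
\end{prop}
{\em Proof} --- Let ${\cal R}_\xi$ be the orthogonal complement of $\cT_\xi$ in the Euclidean space $\{e\in S^2/e(\tau,\cdot)=0\}$. It has dimension $n$. Since $\xi(\tau)\neq 0$,
\[
S^2=\{\xi\odot v\}\oplus{\cal R}_\xi\oplus\cT_\xi .
\]
By (\ref{0.symbol}) we have $\ell(e,e')=\tfrac12\sqrt{|g|}\,p\,\langle e,e'\rangle$ for $e\in\cT_\xi$ and any $e'$.

We claim that $\ell$ is nondegenerate on ${\cal R}_\xi$ when $\xi$ is null. In this case $\ell(e,e)=-\sqrt{|g|}\,|\overline e(X,\cdot)|^2$, so it suffices to show that $e\longmapsto\overline e(X,\cdot)$ is an isomorphism from ${\cal R}_\xi$ to $(\R^n)^*$. If $e(X,\cdot)=\tfrac12(\tr e)\xi$, evaluation on $\tau$ gives $\tr e=0$. Then $e\in\cT_\xi$ and so $e=0$. This proves the claim.

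Let $U_1$ be a smooth real frame of ${\cal R}_\xi$, homogeneous of degree 0. Let $U_0:=K\|\xi\|^{-1}$, where $\|\xi\|$ is the Euclidean norm, and set $L_{jk}:=U_j^*LU_k$. Then $L_{11}$ has degree 2 and is invertible near $\xi_0$, while $L_{12}$ and $L_{21}$ have degree at most 1, and $L_{22}$ has leading term $pI$. We define
\[
V:=U_2-U_1L_{11}^{-1}L_{12},\qquad P:=V^*LV=L_{22}-L_{21}L_{11}^{-1}L_{12}.
\]
The square symbol $U:=(U_0,U_1,V)$ is invertible, and the three blocks of $U^*LV$ are $0$, $0$ and $P$. So we can take for $\widetilde V$ the last block column of $(U^*)^{-1}$. Lastly $P-L_{22}$ has degree 0, so $P_1$ is the term of degree 1 of $U_2^*LU_2$. It involves only $g$ and its first derivatives. \bbox

\noindent Since $P^*=P$, the matrix $P_1-P_1^\dagger$ is scalar. From now on we set $M:=\tfrac12(P_1+P_1^\dagger)$. It is Hermitian, has order at most 1, and has the same commutators as $P_1$.

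\begin{prop}\label{commutator}
Let $\Psi$ be a $d\times d$ symbol of degree $\mu\geq 2$. Assume that $\Psi=PB+CP$, where $B$ and $C$ are symbols of arbitrary degrees. Then there is a matrix function $q$, homogeneous of degree $\mu-1$, such that on the cone
\[
\Psi_\mu=Hq+i[M,q].
\]
\end{prop}
{\em Proof} --- We regard $B$ as a symbol of degree $m\geq\mu-1$ and denote by $b$ its term of degree $m$. We have $\Psi=[P,B]+(B+C)P$, and the commutator has degree at most $m+1$. Hence $(B+C)P$ has degree at most $m+1$. Since $p\neq 0$ on a dense set, $B+C$ has degree at most $m-1$. Comparing the terms of degree $m+1$ we find that, on the cone,
\begin{equation}\label{comm}
\Psi_{m+1}=-iHb+[M,b].
\end{equation}
If $m=\mu-1$ we take $q:=-ib$.

If $m\geq\mu$, then $\Psi_{m+1}=0$ and so $Hb=-i[M,b]$. Because $M$ is Hermitian this gives $H\tr(bb^\dagger)=0$. The function $\tr(bb^\dagger)$ is homogeneous of degree $2m\neq 0$, so it vanishes by Lemma \ref{transport} (iv). Thus $b=0$ on the cone, and $b=pc$ for a smooth $c$. Now $B-cP$ has degree at most $m-1$ and
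\[
\Psi=P(B-cP)+(C+Pc)P .
\]
After finitely many such steps we reach $m=\mu-1$. \bbox

\section{The variational point of view}
\subsection{The second variation of a production}
Let $F=\Div J$ be the production of a current and assume that it has order at most $l$. Near a given jet we extend $F$ to a function on $\cJ^l$, which we still call $F$, and we extend $J$ in any way. By Hadamard's lemma and an integration by parts there is a differential expression $Q$, with values in $S^2$, such that
\begin{equation}\label{multiplier}
F-Q\cdot E\ \hbox{ is a divergence on an open set of jets of arbitrary metrics.}
\end{equation}
We have no control on the order of $Q$. We introduce the operators
\[
N:=\left({\delta F\over\delta g}\right)',\qquad A:=Q',\qquad R:=E''(Q,\cdot).
\]

\begin{lemm}\label{second}
On solutions we have
\begin{equation}\label{identity}
{\delta F\over\delta g}=LQ,\qquad N-R=LA+A^*L .
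\end{equation}
The operator $N$ has degree at most $2l$ and the operator $R$ has degree at most 2. Their leading terms have the following properties.
\begin{enumerate}
\item[(i)] If $l\geq 1$ and if $w=\xi^l\otimes e$, $w'=\xi^l\otimes e'$ are plane waves, then $N_{2l}(e,e')=\partial_w\partial_{w'}F$.
\item[(ii)] $R_2(\xi\odot v,\cdot)=0$ for all $\xi$ and $v$.
\item[(iii)] On the cone, $R_2(e_\alpha,e_\beta)=-Q(X,X)\,\delta_{\alpha\beta}$.
\end{enumerate}
\end{lemm}
{\em Proof} --- Applying $\delta/\delta g$ to (\ref{multiplier}) we get $\delta F/\delta g=LQ+A^*E$. We linearize this identity and then set $E=0$. This gives (\ref{identity}). Denoting by $g_I$ the jet coordinates, we have
\[
N=\sum_{|I|,|I'|\leq l}(-D)_I\circ{\partial^2F\over\partial g_I\,\partial g_{I'}}\circ D_{I'},
\]
which implies (i). By the symmetry of $E''$, the operator $R$ is the derivative of $L$ in the direction $Q$. So $R_2$ is the derivative of $\ell$ with respect to $g$ in the direction $Q$, at fixed $\xi$. Then (ii) holds because $\ell(\xi\odot v,\cdot)=0$ for every $g$. For (iii) we differentiate (\ref{0.symbol}) at a point where $p=0$, $\tr e=0$ and $\overline e(X,\cdot)=0$. Only the derivative of $p$ contributes, and it is equal to $-Q(X,X)$. \bbox

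\noindent Multiplying the second identity of (\ref{identity}) by $V^*$ and $V$ and using Proposition \ref{decouple} we obtain
\begin{equation}\label{reduced}
V^*(N-R)V=PB+B^*P,\qquad\hbox{where }B:=\widetilde V^*AV .
\end{equation}
This is the situation of Proposition \ref{commutator}.

\subsection{Monotone currents have a trivial production}
\begin{theo}\label{main}
Let $n\geq 4$ and $\Lambda\in\R$. The production of a monotone current is locally a function of $x$ alone.
\end{theo}
In other words a monotone current is locally the sum of a conserved current and of a current which does not depend on the metric.\\

\noindent {\em Proof} --- In Steps 1 to 3 we assume that $F$ has order at most $l\geq 1$ on its whole domain, and we show that it has order at most $l-1$. Recall that each $u_s$ ranges over a whole vector space. So, apart from a thin set, the lines on which we use Lemma \ref{lines} lie in the domain of $F$.\\

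\noindent {\em Step 1} --- {\em Gauge waves}. By (\ref{identity}) we have $K^*(N-R)K=0$. We take the term of degree $2l+2$ and use Lemma \ref{second} (i) and, if $l=1$, (ii). We find that $\partial_w^2F=0$ for every gauge wave $w\in\fg_l$. By Lemma \ref{lines} (i), $\partial_wF=0$. If $l=1$, Lemma \ref{span} shows that $F$ has order 0. In Steps 2 and 3 we assume that $l\geq 2$.\\

\noindent {\em Step 2} --- {\em $F$ is convex along transverse waves}. Fix a small conic open subset of $\cC^0$ over which Proposition \ref{decouple} applies. On its inverse image, outside a thin set, we define the real symmetric matrix
\[
\Phi_{\alpha\beta}:=\partial_{w_\alpha}\partial_{w_\beta}F,\qquad\hbox{where }w_\alpha:=\xi^l\otimes e_\alpha .
\]
It has order at most $l$. Since $2l>2$, it is the restriction to the cone of the leading term of $V^*(N-R)V$. By (\ref{reduced}) and Proposition \ref{commutator}, near each point
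\begin{equation}\label{Phi}
\Phi=Hq+i[M,q],
\end{equation}
where $q$ is homogeneous of degree $2l-1$. By Lemma \ref{transport} (ii), $\Phi$ is locally affine in $u_l$. So for every real combination $w=\sum c^\alpha w_\alpha$ with constant coefficients
\[
\partial_w^4F=\partial_w^2\left(\Phi_{\alpha\beta}c^\alpha c^\beta\right)=0 .
\]
Lemma \ref{lines} (ii) gives $\partial_w^2F\geq 0$. Hence $\Phi$ is positive semidefinite.\\

\noindent {\em Step 3} --- {\em $F$ is constant along transverse waves}. The function $f:=\tr\Phi$ is nonnegative. By (\ref{Phi}), near each point $f=H\kappa$, where $\kappa:=\operatorname{Re}\tr q$. Suppose that $f$ has order at most $s\geq 1$. By Lemma \ref{transport} (ii) it is locally affine in $u_s$, so by Lemma \ref{lines} (i) it has order at most $s-1$. By induction $f$ has order 0. But $\kappa$ is homogeneous of degree $2l-1\neq 0$, so Lemma \ref{transport} (iv) gives $\kappa=0$. Thus $f=0$, and $\Phi=0$ by Step 2. Using Lemma \ref{lines} (i) once more we get $\partial_{w_\alpha}F=0$.

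Together with Step 1 this shows that $\partial_wF=0$ for all plane waves $w\in\fg_l$. By Lemma \ref{span}, $F$ has order at most $l-1$. By induction on $l$ we conclude that $F$ has order 0.\\

\noindent {\em Step 4} --- {\em The multiplier is a constant multiple of $g$}. The rest of the proof is local, and $F=F(x,g)$. Now $N$ has degree 0. By Lemma \ref{second} (iii), the symbol $V^*(N-R)V$ has degree 2 and its leading term on the cone is $Q(X,X)I$. We apply Proposition \ref{commutator} to (\ref{reduced}) and take the real part of the trace. This gives $Q(X,X)=Hq$, where $q$ is a real function homogeneous of degree 1. By Lemma \ref{linear}, $Q=\Lie_Yg+\lambda g$ on solutions.

Extend $Y$ to jets of arbitrary metrics. Since $(\Lie_Yg)\cdot E$ is a divergence, we can subtract $\Lie_Yg$ from $Q$ in (\ref{multiplier}). So we assume that $Q=\lambda g$ on solutions. The first identity of (\ref{identity}) and the formula for a conformal variation of the Einstein tensor give
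\begin{equation}\label{conformal}
{\partial F\over\partial g_{ab}}=\sqrt{|g|}\left(-{n-2\over 2}\left(\nabla^a\nabla^b\lambda-g^{ab}\nabla^c\nabla_c\lambda\right)+\Lambda\lambda g^{ab}\right).
\end{equation}
We contract this with $\xi_a\xi_b$ for a null $\xi$. By (\ref{HY}) we find that $H(H\lambda)$ has order 0. Since $H\lambda$ is homogeneous of degree 1, it vanishes by Lemma \ref{transport} (iv). Hence $D_a\lambda=0$ for all $a$. By Lemma \ref{transport} (ii), $\lambda$ has order 0. As the first derivatives of $g$ are arbitrary, the equations $D_a\lambda=0$ then mean that $\lambda$ is a constant.\\

\noindent {\em Step 5} --- {\em This constant is zero}. Let $E_\Lambda^{ab}:=\Lambda\sqrt{|g|}\,g^{ab}$. By (\ref{conformal}), $\partial F/\partial g=\lambda E_\Lambda$, so that $N=\lambda E_\Lambda'$. By Hadamard's lemma $Q=\lambda g+\cA E$, so on solutions $A=\lambda I+\cA L$.

Under the scaling $g\longmapsto tg$ by a constant, $E-E_\Lambda$ is homogeneous of degree $n/2-2$ and $E_\Lambda$ is homogeneous of degree $n/2-1$. Therefore
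\[
R=\lambda E''(g,\cdot)=\lambda\left(\tfrac n2-3\right)L+\lambda E_\Lambda' .
\]
Substituting in (\ref{identity}) we get $\lambda(\tfrac n2-1)L=-L(\cA+\cA^*)L$. Multiplying by $V^*$ and $V$,
\[
\lambda\left(\tfrac n2-1\right)P=PCP,\qquad\hbox{where }C:=-\widetilde V^*(\cA+\cA^*)\widetilde V .
\]
Since $p\neq 0$ on a dense set, $C$ has degree at most $-2$, and the terms of degree 2 give $\lambda(\tfrac n2-1)I=p\,C_{-2}$. Evaluating on the cone we find $\lambda=0$.\\

\noindent {\em Conclusion} --- $F$ has order 0 and $\partial F/\partial g=\lambda E_\Lambda=0$. \bbox

\section{The case of covariant entropies}
\subsection{In vacuum}
\begin{theo}\label{cov}
Let $n\geq 4$ and $\Lambda\in\R$. Consider a covariant entropy of finite order, which is smooth outside a thin set and satisfies the second law on all local solutions of (\ref{0.E}).
\begin{enumerate}
\item[(i)] If it is a current $j(g)$ as in Example 1, or a current $j(g,u)$ as in Example 2, then $\nabla_aj^a=0$.
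\item[(ii)] If it is an integral $S(\Sigma)$ as in Example 3, then ${\cal P}=0$. So $S$ is unchanged by every compactly supported deformation of $\Sigma$ through spacelike hypersurfaces on which $\varrho$ is smooth.
\end{enumerate}
\end{theo}
{\em Proof} --- In each case we constructed in Section 2.2 a monotone current whose production $F$ is $\sqrt{|g|}\,\nabla_aj^a$ or $\sqrt{|g|}\,{\cal P}$. Let $g$ be a solution whose jet at $x_0$ is in the domain of $F$, and let $\phi_t(x):=x_0+t(x-x_0)$. These dilations preserve the direction of $\partial_0$ and the foliation $x^0=\hbox{constant}$. By covariance
\[
F[\phi_t^*g](x_0)=t^nF[g](x_0).
\]
By Theorem \ref{main} the left hand side does not depend on $t$ for $t$ close to 1. Hence $F[g](x_0)=0$. \bbox

\subsection{In the presence of matter}
One could try to escape Theorem \ref{cov} by asking for the second law only in space-times which contain matter. Let ${\cal K}$ be an open set of pairs $(g,G)$ which is invariant under linear changes of coordinates. For instance ${\cal K}$ may be defined by the strict dominant energy condition. Denote by $\cJ^k_{\cal K}$ the set of $k$-jets of metrics whose Einstein tensor satisfies this condition. There is now no differential equation, and the argument is much simpler.

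\begin{theo}\label{matter}
Let $n\geq 4$ and let $j(g)$ be a covariant current which is smooth on $\cJ^k_{\cal K}$ outside a thin set. If $\nabla_aj^a\geq 0$ on its domain, then $\nabla_aj^a=0$.
\end{theo}
{\em Proof} --- Here $F:=\sqrt{|g|}\,\nabla_aj^a$ is a divergence on an open set of jets, so $\delta F/\delta g=0$ and $N=0$. If $F$ has order at most $l$, the leading term of $N$ gives
\begin{equation}\label{null}
\partial_w^2F=0\qquad\hbox{for all }w=\eta^l\otimes e,\quad\eta\in(\R^n)^*,\ e\in S^2 .
\end{equation}
If $l\geq 3$ the corresponding lines stay in $\cJ^k_{\cal K}$. By Lemma \ref{lines}, $F$ has order at most $l-1$. So we can take $l=2$. The lines directed by plane waves do not change $G$ and they stay in $\cJ^k_{\cal K}$ too. By Lemmas \ref{lines} and \ref{span}, $\partial_wF=0$ for all $w\in\fg_2$. Hence, at the origin of orthonormal normal coordinates, $F$ is locally a function $\varphi(G)$.

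When $\eta$ is not null and $e$ varies, the variation of $G$ along $\eta^2\otimes e$ ranges over all $h\in S^2$ such that $h(\eta^\sharp,\cdot)=0$. By (\ref{null}) and continuity, the Hessian of $\varphi$ vanishes on all degenerate $h$. In particular it vanishes on the tensors $v\otimes v$ and $v\otimes v+v'\otimes v'$, so it is zero. Thus $\varphi$ is locally affine. Its invariance under infinitesimal Lorentz transformations shows that locally $F=\sqrt{|g|}\,(a+b\,\hbox{Scal}_g)$, with constants $a$ and $b$. The equation $\delta F/\delta g=0$ reads $\tfrac12a\,g-b\,G=0$. It holds for an open set of values of $G$, so $a=b=0$. \bbox

\section{Monotone quantities which escape the theorem}
We end with two examples which show the role of our hypotheses.\\

\noindent {\bf Example 4} --- {\em A singularity of codimension one} --- Let ${\cal I}$ be the square of the Weyl tensor and set
\[
j:=\operatorname{sign}(\nabla^c\nabla_c{\cal I})\,\nabla{\cal I}.
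\]
The function $\nabla^c\nabla_c{\cal I}$ is analytic on $\cE^4$. It is not identically zero, as one checks on the Schwarzschild--Tangherlini metrics with cosmological constant, where ${\cal I}$ is proportional to $r^{2-2n}$. So its zero set is a proper analytic subset. Outside this set $j$ is smooth and $\nabla_aj^a=|\nabla^c\nabla_c{\cal I}|>0$. Hence in Theorems \ref{main} and \ref{cov} thin sets cannot be replaced by closed sets of measure zero, nor by analytic sets of codimension one. The positivity is of course an artifact, since it ignores the jumps of $j$.\\

\noindent {\bf Example 5} --- {\em Freely falling observers} --- Let $n=4$ and $\Lambda=0$. Assume that $u$ is geodesic and orthogonal to a foliation, with expansion $\theta$ and shear $\sigma$. The Raychaudhuri equation $u^a\nabla_a\theta=-\tfrac13\theta^2-\sigma_{ab}\sigma^{ab}$ gives
\[
\nabla_a\left(-\theta^3u^a\right)=3\theta^2\sigma_{ab}\sigma^{ab}\geq 0 .
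\]
So in Example 2 it is essential that the observers be arbitrary. Here $u$ is obtained by integrating the geodesic equation from an initial hypersurface, so it is not a local function of the metric. The area theorem of S. Hawking \cite{Hawking} and the monotonicity of the reduced Hamiltonian of A. Fischer and V. Moncrief \cite{FischerMoncrief} are of the same nature. They rest respectively on an event horizon and on a foliation with constant mean curvature.\\

\noindent Two cases are not covered by our results. The first one is that of currents which are only continuous, with (\ref{0.law}) understood in the sense of distributions. The second one is that of a current required to be monotone only for one model of matter, such as a perfect fluid, since the Einstein tensors of such a model do not fill an open set.

\end{document}
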